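# A transfer-operator proof of the De Roeck–Fröhlich diffusion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck and Fröhlich proved that a heavy lattice particle, weakly coupled to a thermal field of massless bosons in dimension $d\ge4$, diffuses, thermalizes and decoheres. We give a short, self-contained proof of their theorem under the original hypotheses. We represent the reduced dynamics as a corner of an exact semigroup acting on unpaired Wick vertices. An explicit weight gives this semigroup a spectral gap, and the theorem follows by perturbing one simple eigenvalue. The proof also improves the relative errors of the Markov approximation to $O(\lambda^2)$.

## 1. Introduction

**Previous results.** The main theorem of De Roeck and Fröhlich [1, Theorem 3.3] describes the long-time reduced dynamics in every momentum fibre, with analytic dependence on the fibre and exponentially small remainders. It implies diffusion, equipartition and decoherence [1, Theorems 3.1 and 3.2].

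The difficulty is that bath correlations decay only polynomially on the light cone. The earlier model of De Roeck, Fröhlich and Pizzo [2] avoids this by using an independent bath at each site. The proof in [1] first solves a model with a time cutoff. It then resums short diagrams into dressed vertices, expands again in long diagrams, reduces these to minimally irreducible ones, and inverts a Laplace transform.

De Roeck and Kupiainen [3] later proved diffusion for closely related models, including some in $d=3$, by a multiscale renormalization group. Their assumptions on the bath are weaker, and their theorems do not assert exponential remainders. These two papers have 95 and 85 pages. I know of no other proof.

**What is new.** We prove all three theorems of [1] at full strength, using none of its lemmas. There is no cutoff model, resummation, classification of diagrams or induction on scales. The only combinatorics is the exponential series. The new ingredient is the weight (12), whose three elementary properties (Lemma 5) give a spectral gap in one step (Proposition 6). We also obtain $O(\lambda^2)$ errors where [1, Theorem 3.3] has $o(1)$. We do not treat the more general baths of [3].

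**Credit.** The physical mechanism comes from [1, §5.4]: either the two sides of the density matrix are close, and old excitations have left both behind, or they are far apart, and the state decoheres. Time blocks of length of order $\lambda^{-2}$ are used in [4]. Keeping unpaired vertices as variables is in the spirit of hierarchical equations of motion [5], and our norm is modelled on the one used for the Kirkwood–Salsburg equations [6]. Lemma 2 is a quantitative weak coupling limit [7, 8], and results like Lemma 3 appear in [1, 9]. We prove both. We use standard facts about resolvents, Riesz projections and simple eigenvalues [10].

## 2. Model and results

### The model

The particle space is $\ell^2(\mathbb Z^d)\otimes\mathscr S$, with $2\le\dim\mathscr S<\infty$. The Hamiltonian is
$$
H=\lambda^2\varepsilon+Y+\int |q|\,a_q^*a_q\,dq+\lambda\sum_x 1_xW\,\Psi(x),\qquad
\Psi(x)=\int\big(e^{iq\cdot x}\phi(|q|)a_q+\text{h.c.}\big)\,dq .
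$$
Here $\varepsilon$ is multiplication by $\varepsilon(k)$ in momentum space, and $1_x$ projects on the site $x$. The matrices $Y,W$ on $\mathscr S$ are Hermitian, with $\|W\|\le1$. The field starts in its thermal state at inverse temperature $\beta\in(0,\infty)$. Put
$$
\hat\psi(\omega)=\frac{|\omega|^{d-1}|\phi(|\omega|)|^2}{|1-e^{-\beta\omega}|},\qquad
j_{mn}=2\pi|\mathbb S^{d-1}|\,\hat\psi(E_m-E_n)\,|W_{nm}|^2,
$$
where $Y|m\rangle=E_m|m\rangle$. The assumptions are those of [1].

- **(A1)** The function $\varepsilon$ is real and even, and extends to a bounded analytic function on a strip around $\mathbb R^d$. Its group of periods is exactly $2\pi\mathbb Z^d$.
- **(A2)** We have $d\ge4$ and $\hat\psi(0)=0$. For some $\delta_R>0$, $\hat\psi$ is analytic near the strip $|\operatorname{Im}\omega|\le\delta_R$, and $\sup_{|y|\le\delta_R}\int|\hat\psi(\omega+iy)|\,d\omega<\infty$.
- **(A3)** The $E_m$ are distinct, and so are the differences $E_m-E_n$ with $m\neq n$. The graph with edges $\{j_{mn}>0\}$ is connected.

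The free field correlation is
$$
\psi(x,t)=\langle\Psi(x,t)\Psi(0,0)\rangle=\int_{\mathbb S^{d-1}}G(t-n\cdot x)\,dn,\qquad G(t)=\int\hat\psi(\omega)e^{-i\omega t}d\omega. \tag{1}
$$

### The reduced dynamics

A density matrix is a matrix-valued function of $\mathbf x=(x_L,x_R)\in\mathbb Z^{2d}$. Write $r=x_L-x_R$ and $|\mathbf x|=|x_L|+|x_R|$. Matrices carry the Hilbert–Schmidt norm, and $\operatorname{tr}$ is the trace on $\mathscr S$. Set
$$
u_t=e^{-it\operatorname{ad}Y},\qquad \mathcal U_t=u_t\,e^{-it\lambda^2\operatorname{ad}\varepsilon}.
$$

A *vertex* $a=(t_a,l_a,y_a)$ has a time, a side $l_a\in\{L,R\}$ and a site. It acts by $I_a\rho=-i1_{y_a}W\rho$ if $l_a=L$, and by $I_a\rho=i\rho1_{y_a}W$ if $l_a=R$. For a set $A$ of vertices with times $0\le t_1<\dots<t_n<t$, put
$$
V_t(A)=\mathcal U_{t-t_n}I_{a_n}\cdots\mathcal U_{t_2-t_1}I_{a_1}\mathcal U_{t_1}.
$$

A *line* is a pair $(a,b)$ of vertices with $t_a<t_b$. Its value $c(a,b)$ is $\lambda^2\psi(y_b-y_a,t_b-t_a)$ if $l_a=L$, and the complex conjugate if $l_a=R$. For a finite set $\Gamma$ of lines, let $c(\Gamma)$ be the product of their values and $\partial\Gamma$ their set of vertices.

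As in [1], the reduced dynamics is defined by the Dyson series, evaluated by Wick's theorem:
$$
\mathcal Z_t=\int_{\text{all times in }[0,t)}d\Gamma\;c(\Gamma)\,V_t(\partial\Gamma). \tag{2}
$$
Here $\int d\Gamma=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n da_i\,db_i$, where $da$ integrates the time and sums the side and site. Convergence is checked in Section 3.

### Fibres

For operators with kernel $K(\mathbf x',\mathbf x)$ we use the submultiplicative norm
$$
\|K\|_\gamma=\sum_{\mathbf z}e^{\gamma|\mathbf z|}\sup_{\mathbf x}|K(\mathbf x+\mathbf z,\mathbf x)|.
$$
For $\kappa=(p,\nu)\in\mathbb C^{2d}$, define
$$
K^\kappa(\mathbf x',\mathbf x)=e^{-i\kappa(\mathbf x'-\mathbf x)}K(\mathbf x',\mathbf x),\qquad \kappa(\mathbf x)=\tfrac12p\cdot(x_L+x_R)+\nu\cdot r .
$$
Let $\mathfrak h$ be the space of square-summable matrix-valued functions of $r$. If $K$ is translation invariant, then $K^\kappa$ acts on functions of $r$ alone. Its norm on $\mathfrak h$ is at most $\|K\|_\gamma$ when $|\operatorname{Im}p|,|\operatorname{Im}\nu|\le\gamma/4$.

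Write $K^p=K^{(p,0)}$ and $U_\nu=e^{-i\nu\cdot r}$. Then $K^\kappa=U_\nu K^pU_{-\nu}$, where conjugation by $U_\nu$ is always understood on kernels. Moreover,
$$
(K\rho)^p=K^p\rho^p,\qquad\text{where}\quad \rho^p(r)=\sum_{x_L-x_R=r}e^{-ip\cdot(x_L+x_R)/2}\rho(\mathbf x).
$$
Under the Fourier transform $\hat\xi(k)=\sum_re^{-ik\cdot r}\xi(r)$, these are the fibres and the operators $U_\nu$ of [1].

### The Markov approximation

Write $u_sW=\sum_\omega e^{i\omega s}W_\omega$, and let $\chi(x)$ be the average of $e^{in\cdot x}$ over $n\in\mathbb S^{d-1}$. Define the real diagonal matrices
$$
J=\sum_{m,n}j_{mn}|m\rangle\langle m|,\qquad
\Upsilon=\sum_\omega W_\omega^*W_\omega\operatorname{Im}\int_0^\infty\psi(0,s)e^{i\omega s}ds .
$$
By (A3), $J\ge j_0$ for some $j_0>0$. The Markov approximation is $\Lambda_t=u_te^{\lambda^2t\mathcal M}$, where
$$
\begin{aligned}
\mathcal M\rho&=-i[\varepsilon+\Upsilon,\rho]-\tfrac12(J\rho+\rho J)+\mathcal G\rho,\\
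(\mathcal G\rho)(\mathbf x)&=\sum_{m,n}j_{mn}\,\chi\big((E_m-E_n)r\big)\,\rho_{mm}(\mathbf x)\,|n\rangle\langle n| .
\end{aligned} \tag{3}
$$
The operator $\mathcal M$ commutes with $u_t$. By Lemma 3 below, for small $p$ the fibre $\mathcal M^p$ has a simple eigenvalue $f_{rw}(p)$ near $0$. Call its projection $P_{rw}(p)$, and put $D_{rw}=-\nabla^2f_{rw}(0)$.

### Results

**Theorem.** *Assume (A1)–(A3). There are positive constants $\lambda_0,p^*,\delta,g,g',C$ such that the following holds for $0<|\lambda|\le\lambda_0$, $t\ge0$, $\operatorname{Re}p\in[-\pi,\pi]^d$ and $|\operatorname{Im}p|,|\operatorname{Im}\nu|<\delta$.*

1. *For $|\operatorname{Re}p|<p^*$ there are a number $f(p)$ and a rank-one operator $P(p)$, depending on $\lambda$ and analytic in $p$, such that $\operatorname{Re}f(p)>-g\lambda^2/2$ and*
$$
\|U_\nu P(p)U_{-\nu}\|\le C,\qquad \big\|U_\nu\big(\mathcal Z_t^p-e^{tf(p)}P(p)\big)U_{-\nu}\big\|\le Ce^{-g\lambda^2t}.
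$$
2. *For $|\operatorname{Re}p|>p^*/2$, we have $\|U_\nu\mathcal Z_t^pU_{-\nu}\|\le Ce^{-g'\lambda^2t}$.*
3. *For $|\operatorname{Re}p|<p^*$,*
$$
|f(p)-\lambda^2f_{rw}(p)|\le C\lambda^4,\qquad \|U_\nu(P(p)-P_{rw}(p))U_{-\nu}\|\le C\lambda^2 .
$$

*All these operators are analytic in $(p,\nu)$.*

**Corollary.** *Let $\rho$ be a density matrix whose kernel decays exponentially in $|\mathbf x|$, and let $\rho_t=\mathcal Z_t\rho$. For small $\lambda\ne0$, the following holds with $c,\delta>0$ independent of $\lambda$.*

- **Diffusion.** *As $t\to\infty$, $\operatorname{Tr}[\rho_te^{-iq\cdot X/\sqrt t}]\to e^{-q\cdot D_\lambda q/2}$, together with all derivatives in $q$. Here $X$ is the position operator. The matrices $D_\lambda$ and $D_{rw}$ are real and positive definite, and $D_\lambda=\lambda^2(D_{rw}+O(\lambda^2))$.*
- **Equipartition.** *There is a function $\xi^{eq}$, independent of $\rho$, such that for every bounded matrix-valued function $B$ of the momentum,*
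$$
\operatorname{Tr}[\rho_tB]=\int_{\mathbb T^d}\operatorname{tr}[B(k)\xi^{eq}(k)]\,dk+O(e^{-c\lambda^2t}).
$$
*Uniformly in $k$, $\xi^{eq}(k)=(2\pi)^{-d}e^{-\beta Y}/\operatorname{tr}e^{-\beta Y}+O(\lambda^2)$.*
- **Decoherence.** $|\rho_t(x_L,x_R)|\le Ce^{-\delta|x_L-x_R|}+Ce^{-c\lambda^2t}$.

We work with time blocks of length $T=\tau/\lambda^2$. Three parameters $\gamma,\tau,\mu$ are fixed at the end of Section 4, before $\lambda$ is taken small. Constants may depend on them, but never on $\lambda$.

## 3. Elementary estimates

For $t\ge0$ and $0<\mu\le\delta_R/4$, put $\psi_\mu(x,t)=|\psi(x,t)|\,e^{\mu(t-2|x|)_+}$.

**Lemma 1.** *Uniformly in $x\in\mathbb Z^d$,*
$$
\psi_\mu(x,t)\le h(t):=C(1+t)^{-3/2},\qquad \int_0^\infty t\,\psi_\mu(x,t)\,dt\le C. \tag{4}
$$

*Proof.* A contour shift gives $|G(t)|\le Ce^{-\delta_R|t|}$. Since $\int G=2\pi\hat\psi(0)=0$, the primitive $Q(t)=\int_{-\infty}^tG$ obeys the same bound. For $t\ge2|x|$, (1) gives $\psi_\mu\le Ce^{-\delta_Rt/4}$.

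It remains to treat $t<2|x|$, where $|x|\geq1$ and $\psi_\mu=|\psi|$. With $m(\theta)=|\mathbb S^{d-2}|(1-\theta^2)^{(d-3)/2}$, integration by parts gives
$$
\psi(x,t)=\int_{-1}^1m(\theta)G(t-\theta|x|)\,d\theta=\frac1{|x|}\int_{-1}^1m'(\theta)Q(t-\theta|x|)\,d\theta .
$$
Since $d\ge4$, we have $|m'|\le C(1-|\theta|)^{-1/2}$. Splitting the integral at $1-|\theta|=1/|x|$ gives $|\psi|\le C|x|^{-3/2}$. Integrating in $t$ gives $\int|\psi|\,dt\le C/|x|$. Both claims follow because $t<2|x|$. ∎

**A random-walk representation.** The operator $-i\operatorname{ad}\varepsilon$ is convolution with a scalar function $\eta$ on $\mathbb Z^{2d}$. By (A1), $\sum|\eta(\mathbf z)|e^{\gamma_0|\mathbf z|}<\infty$ for some $\gamma_0>0$. We always take $\gamma\le\gamma_0/4$.

Let $\mathbf X=(X_L,X_R)$ be the walk that jumps by $\mathbf z$ at rate $\lambda^2|\eta(\mathbf z)|$. Let $\ell$ be the total length of its jumps in $[0,t]$. A vertex $a$ is *on* $\mathbf X$ if $X_{l_a}(t_a)=y_a$. Expanding each $\mathcal U$ in powers of $\eta$ gives
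$$
V_t(A)(\mathbf x',\mathbf x)=\mathbb E_{\mathbf x}\big[\vartheta_t;\ \mathbf X(t)=\mathbf x',\ A\text{ on }\mathbf X\big]\;\mathsf s_t(A). \tag{5}
$$
Here $\vartheta_t$ is $e^{\lambda^2t\|\eta\|_1}$ times the product of the phases $\eta/|\eta|$ of the jumps. The factor $\mathsf s_t(A)$ is the time-ordered product of the operators $u$ and the multiplications by $\mp iW$, so its norm is at most $1$.

The exponential series gives
$$
\mathbb E\,e^{\gamma_0\ell}\le e^{C\lambda^2t},\qquad \int d\Gamma\,|c(\Gamma)|\,1(\partial\Gamma\text{ on }\mathbf X)\le e^{4\lambda^2t\|h\|_1}. \tag{6}
$$
The second bound holds for every fixed path, because the path determines all sites. If we require a jump, respectively a vertex of $\Gamma$, in a given interval of length $s$, the corresponding bound gains a factor $C\lambda^2s$.

In particular, (2) converges, and
$$
|\mathcal U_t(\mathbf x',\mathbf x)|,\ |\mathcal Z_t(\mathbf x',\mathbf x)|\le e^{C\lambda^2t-\gamma_0|\mathbf x'-\mathbf x|}. \tag{7}
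$$

## 4. One time block

**Lemma 2 (weak coupling).** *For fixed $\gamma$ and $\tau$, $\ \sup_{t\le T}\|\mathcal Z_t-\Lambda_t\|_\gamma\le C\lambda^2$.*

*Proof.* Single out the line $(a,b)$ that ends last, with $t_b=v$ and $t_a=v-s$:
$$
\mathcal Z_t=\mathcal U_t+\int_0^tdv\;\mathcal U_{t-v}\int_0^vds\sum_{l_a,y_a,l_b,y_b}c(a,b)\,I_b\,\mathcal Z_v(a). \tag{8}
$$
Here $\mathcal Z_v(a)$ is (2) with the extra vertex $a$ inserted in $V_v$.

Compare $\mathcal Z_v(a)$ with $u_sI_au_{-s}\mathcal Z_v$ using (5). The contributions with no jump and no vertex of $\Gamma$ in $[v-s,v]$ agree. In all other contributions, $\ell\ge|\mathbf x'-\mathbf x|$ and $\ell\ge|x'_{l_a}-y_a|$. By (6) and the remark after it, the kernel of the difference is at most
$$
C\lambda^2s\,e^{-3\gamma|\mathbf x'-\mathbf x|-\gamma|x'_{l_a}-y_a|}.
$$
The operator $I_b$ forces $y_b=x'_{l_b}$. Integrate over $s$ using the second bound in (4), then sum over $y_a$, then integrate over $v\le T$. The replacement changes (8) by $O(\lambda^4T)=O(\lambda^2)$.

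After the replacement, the sum in (8) equals $\lambda^2\mathcal K(s)\mathcal Z_v$. With $W(s)=u_sW$, the operator $\mathcal K(s)$ acts at each $\mathbf x$ by
$$
\mathcal K(s)\rho=\psi(r,s)W(s)\rho W+\overline{\psi(r,s)}\,W\rho W(s)-\psi(0,s)WW(s)\rho-\overline{\psi(0,s)}\,\rho W(s)W .
$$
By (4), $\int_0^\infty dv\int_v^\infty|\mathcal K(s)|\,ds\le C$ at each $r$. Together with the pointwise bounds (7), this shows that extending the $s$-integral to infinity costs $O(\lambda^2)$. Put $\mathcal K=\int_0^\infty\mathcal K(s)\,ds$. We have shown
$$
\mathcal Z_t=\mathcal U_t+\lambda^2\int_0^t\mathcal U_{t-v}\mathcal K\mathcal Z_v\,dv+O(\lambda^2).
$$
Gronwall's inequality gives $\mathcal Z_t=e^{t\mathcal L}+O(\lambda^2)$, where $\mathcal L=-i\operatorname{ad}Y+\lambda^2\mathcal K'$ and $\mathcal K'=\mathcal K-i\operatorname{ad}\varepsilon$.

Decompose $\mathcal K'$ into blocks along the eigenspaces of $\operatorname{ad}Y$. The diagonal blocks of $\mathcal K$ pair $W_\omega$ with $W_\omega^*$. By (1),
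$$
\overline{\psi(r,s)}=\psi(r,-s),\qquad\int_{\mathbb R}\psi(r,s)e^{i\omega s}ds=2\pi|\mathbb S^{d-1}|\,\hat\psi(\omega)\chi(\omega r).
$$
Using $\hat\psi(0)=0$ and (A3), we find that the block-diagonal part of $\mathcal K'$ is $\mathcal M$.

Hence $\mathcal K'-\mathcal M=[i\operatorname{ad}Y,\mathcal S]$ for a bounded multiplication operator $\mathcal S$, and
$$
\mathcal L(1+\lambda^2\mathcal S)-(1+\lambda^2\mathcal S)(-i\operatorname{ad}Y+\lambda^2\mathcal M)=O(\lambda^4).
$$
Both $e^{t\mathcal L}$ and $\Lambda_t$ are bounded for $t\le T$, since $\|u_t\|_\gamma=1$. Duhamel's formula gives $e^{t\mathcal L}=\Lambda_t+O(\lambda^2)$. ∎

Let $w=e^{-\beta Y}/\operatorname{tr}e^{-\beta Y}$, with diagonal entries $w_m$. Define $\xi_0(r)=\delta_{r,0}\,w$ and $P_0\xi=\xi_0\operatorname{tr}\xi(0)$.

**Lemma 3 (spectrum of $\mathcal M$).**

*(a) $\mathcal M^0P_0=P_0\mathcal M^0=0$, and $\|e^{s\mathcal M^0}-P_0\|\le Ce^{-cs}$ for $s\geq0$, with constants depending only on the model.*

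*(b) For $p\in[-\pi,\pi]^d\setminus\{0\}$, the spectrum of $\mathcal M^p$ lies in the open left half-plane.*

*(c) $f_{rw}(p)=-\frac12p\cdot D_{rw}p+O(|p|^3)$, with $D_{rw}$ real and positive definite.*

*Proof.* In this proof we use the equivalent scalar product
$$
\langle\xi,\xi'\rangle=\sum_{r,m,n}(w_mw_n)^{-1/2}\,\overline{\xi_{mn}(r)}\,\xi'_{mn}(r),
$$
for which $P_0$ is an orthogonal projection. The operator $(\operatorname{ad}\varepsilon)^p$ multiplies $\hat\xi(k)$ by $\varepsilon(k+p/2)-\varepsilon(k-p/2)$. So for real $p$ the commutator term in (3) is anti-self-adjoint.

The other terms act separately at each $r$. They are self-adjoint because $w_mj_{mn}=w_nj_{nm}$. On off-diagonal matrices they are at most $-j_0$. On a diagonal matrix with entries $w_mv_m$, their quadratic form is
$$
-\sum_{m,n}w_mj_{mn}\Big(|v_m|^2-\chi\big((E_m-E_n)r\big)\,\overline{v_n}\,v_m\Big).
$$
At $r=0$ this equals $-\frac12\sum w_mj_{mn}|v_m-v_n|^2$, which by (A3) vanishes only for constant $v$. For $r\ne0$ it is negative definite, uniformly in $r$, because $|\chi|<1$ away from $0$ and $\chi\to0$ at infinity. Therefore, for real $p$,
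$$
\operatorname{Re}\langle\xi,\mathcal M^p\xi\rangle\le-c\,\|(1-P_0)\xi\|^2. \tag{9}
$$
Both $\mathcal M^0$ and its adjoint annihilate $\xi_0$, so (a) follows.

By (9), the spectrum of $\mathcal M^p$ lies in the closed left half-plane. A spectral point on the imaginary axis is thus a boundary point, and hence an approximate eigenvalue. By (9), its approximate eigenvectors approach $\mathbb C\xi_0$, so $\xi_0$ is an eigenvector. Then $\varepsilon(k+p/2)-\varepsilon(k-p/2)$ is constant. Its mean is zero, so $p$ is a period of $\varepsilon$. This proves (b).

Finally, $\mathcal M^p=\mathcal M^0-ip\cdot\nabla\varepsilon+O(|p|^3)$. The vector $\xi_p=(p\cdot\nabla\varepsilon)\xi_0$ takes diagonal values and is orthogonal to $\xi_0$. By (A1) it is nonzero for real $p\ne0$. On the subspace of diagonal-valued vectors orthogonal to $\xi_0$, the operator $\mathcal M^0$ is self-adjoint and at most $-c$. Second-order perturbation theory gives $f_{rw}(p)=\langle\xi_p,(\mathcal M^0)^{-1}\xi_p\rangle+O(|p|^3)$, proving (c). ∎

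Let $\sigma_T$ be multiplication by $e^{-\mu(T-2|r|)_+}$.

**Lemma 4 (decoherence at large separation).** *If $\gamma$ is small enough and then $\tau$ is large enough, then for every $\mu>0$,*
$$
\limsup_{\lambda\to0}\|\mathcal Z_T\sigma_T\|_\gamma\le\tfrac18 .
$$

*Proof.* Put $\mathcal M_\infty=\mathcal M-\mathcal G$. Then $e^{\tau\mathcal M_\infty}$ is the convolution $e^{-i\tau\operatorname{ad}\varepsilon}$ times a constant operator of norm at most $e^{-j_0\tau}$. Shifting the momentum contours by $2\gamma$ bounds its kernel by
$$
e^{-(j_0-C_1\gamma)\tau-2\gamma|\mathbf z|},
$$
where $C_1$ depends only on $\varepsilon$. Choose $\gamma<j_0/C_1$. Then $\|e^{\tau\mathcal M_\infty}\|_\gamma\le1/8$ for all large $\tau$.

By Duhamel's formula,
$$
\|(e^{\tau\mathcal M}-e^{\tau\mathcal M_\infty})\sigma_T\|_\gamma\le C\int_0^\tau ds\sum_{\mathbf z}e^{\gamma|\mathbf z|}\,|e^{s\mathcal M_\infty}(\mathbf z)|\,\sup_r|\mathcal G(r+z_L-z_R)|\,\sigma_T(r).
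$$
As $T\to\infty$, each supremum tends to zero, because $\mathcal G$ vanishes at infinity and $\sigma_T\le1$ tends to zero pointwise. Dominated convergence and Lemma 2 finish the proof. ∎

**Choice of parameters.** Fix $\gamma$ and $\tau$ as in Lemma 4, with $\tau$ so large that also
$$
\|e^{\tau\mathcal M^0}-P_0\|\le\tfrac14. \tag{10}
$$
Put $\mu=\min(\gamma/32,\delta_R/4)$. From now on $|\operatorname{Im}p|,|\operatorname{Im}\nu|\le\gamma/4$, so that $|e^{-i\kappa(\mathbf z)}|\le e^{\gamma|\mathbf z|/2}$.

## 5. The semigroup of unpaired vertices

### Definition

Cutting a term of (2) at some time leaves vertices whose partners lie in the future. We keep these vertices as part of the state.

Consider matrix-valued Borel functions $F(A,\mathbf x)$, where $A$ is a finite set of vertices with distinct negative times. We require $F$ to be invariant under simultaneous translation of $x_L$, $x_R$ and all sites of $A$. Write $A-t$ for $A$ with all times lowered by $t$. For $A$ with times less than $t$, define
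$$
(\mathbb T(t)F)(A-t)=\int_{\text{later ends in }[0,t)}d\Gamma\;c(\Gamma)\,V_t^\kappa\big((A\cup\partial\Gamma)_{\ge0}\big)\,F\big((A\cup\partial\Gamma)_{<0}\big). \tag{11}
$$
The subscripts select vertices by the sign of their time, and $V_t^\kappa$ acts on the variable $\mathbf x$. The earlier end of a line may now have a negative time. Proposition 6 will show that (11) converges absolutely.

These operators form a semigroup. Indeed, in the formula for $\mathbb T(t+t')$, split $\Gamma$ according to whether the later end of a line lies in $[0,t)$ or in $[t,t+t')$. The measure $d\Gamma$, the value $c(\Gamma)$ and the product $V$ all factorize, and the result is $\mathbb T(t')\mathbb T(t)$.

If $F$ is supported on $A=\emptyset$, then (2) gives $(\mathbb T(t)F)(\emptyset)=\mathcal Z_t^\kappa F(\emptyset)$.

### The weight

For a vertex $a$ with $t_a<0$, put
$$
z_a=|x_{l_a}-y_a|,\qquad \Phi_a(\mathbf x)=3z_a-\big(|t_a|-2|r|\big)_+ .
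$$
Thus $z_a$ is the displacement of the emitting side since the emission. The age $|t_a|$ counts only once it exceeds $2|r|$, by which time the signal has passed the other side too. Define
$$
\boxed{\ \Phi(A,\mathbf x)=\max\big(\{0\}\cup\{\Phi_a(\mathbf x):a\in A\}\big)+\min\big(\{0\}\cup\{\Phi_a(\mathbf x):a\in A\}\big).\ } \tag{12}
$$
Using only the two extreme values makes $\Phi$ Lipschitz in $\mathbf x$, uniformly in the number of vertices.

**Lemma 5.** *Consider a path of length $\ell$ from $\mathbf x$ to $\mathbf x'$ during $[0,t]$. Let $S$ and $K=\{a_1,\dots,a_n\}$ be sets of vertices with negative times. Let the set $N$ and the vertices $b_1,\dots,b_n$ be on the path, with times in $[0,t)$. Put*
$$
g_i=\big(t_{b_i}-t_{a_i}-2|y_{b_i}-y_{a_i}|\big)_+ .
$$
*Then, with $r$ and $z_a$ evaluated at $\mathbf x$:*

*(i) If $S\neq\emptyset$, then $\Phi(S-t,\mathbf x')\le\Phi(S,\mathbf x)+10|\mathbf x'-\mathbf x|-(t-2|r|)_+$.*

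*(ii) $\Phi((S\cup N)-t,\mathbf x')\le\Phi(S\cup K,\mathbf x)+15\ell+\sum_ig_i$.*

*(iii) If $K\ne\emptyset$, then $\min_iz_{a_i}\le\Phi(K,\mathbf x)+2\ell+\sum_ig_i$.*

*Proof.* For a nonempty set, let $m\le M$ be the extreme values of $\Phi_a$. Then
$$
\Phi=m+(M_+-m_+). \tag{13}
$$
Lowering all $\Phi_a$ by $\theta\ge0$ lowers $m$ by $\theta$ and does not increase $M_+-m_+$. Also, by (12), $\Phi$ is nondecreasing in each $\Phi_a$.

Since $(s+t-2|r|)_+\ge(s-2|r|)_++(t-2|r|)_+$ for $s\geq 0$, the time shift lowers each $\Phi_a$ by at least $(t-2|r|)_+$. It therefore lowers $\Phi$ by at least as much. Each $\Phi_a$ is $5$-Lipschitz in $\mathbf x$, so $\Phi$ is $10$-Lipschitz. This proves (i).

Next, $|y_{b_i}-y_{a_i}|\le\ell+|r|+z_{a_i}$. Hence $g_i\ge(|t_{a_i}|-2|r|)_+-2z_{a_i}-2\ell$, that is,
$$
\Phi_{a_i}(\mathbf x)\ge z_{a_i}-2\ell-g_i. \tag{14}
$$
Since $\Phi\ge m$ by (13), this proves (iii).

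For (ii), pass from $S\cup K$ to $(S\cup N)-t$ in three steps.

- Removing $K$ does not raise the maximum in (12). By (14), it raises the minimum by at most $2\ell+\sum g_i$.
- Shifting time and moving to $\mathbf x'$ costs at most $10\ell$ by (i), and nothing if $S=\emptyset$.
- Each $a\in N-t$ has $\Phi_a(\mathbf x')\le3\ell$. Adding these vertices raises the maximum by at most $3\ell$ and does not raise the minimum. ∎

### The main estimate

Define
$$
[F](\mathbf x)=\sup\ |\lambda|^{|A|/2}\sum_{\text{sites of }A}e^{\mu\Phi(A,\mathbf x)}\,|F(A,\mathbf x)|,
$$
where the supremum is over the number, times and sides of the vertices of $A$. By translation invariance, $[F]$ depends only on $r$. Let $\mathfrak X$ be the Banach space with norm $\|F\|=\|[F]\|_{\ell^2(r)}$. We will use Young's inequality in the form
$$
[F'](\mathbf x')\le\sum_{\mathbf x}k(\mathbf x'-\mathbf x)[F](\mathbf x)\quad\Longrightarrow\quad\|F'\|\le\|k\|_1\|F\|.
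$$

Split $\mathfrak X=\mathfrak h\oplus\mathfrak X_1$ according to whether $A$ is empty. Write $\mathbb T_{ij}$, with $i,j\in\{0,1\}$, for the corresponding blocks. Thus $\mathbb T_{00}(t)=\mathcal Z_t^\kappa$.

**Proposition 6.** *The operator $\mathbb T(t)$ is bounded on $\mathfrak X$ and analytic in $\kappa$. For small $\lambda$, uniformly in $\kappa$ and $t\le T$,*
$$
\|\mathbb T(t)\|\le C,\qquad\|\mathbb T_{10}(t)\|\le C|\lambda|^{1/2},\qquad\|\mathbb T_{01}(t)\|\le C|\lambda|^{3/2},\qquad\|\mathbb T_{11}(T)\|\le\tfrac14 .
$$

*Proof.* In (11), write $A=S\cup N$, where $S=A_{<0}$ holds the surviving vertices and $N=A_{\ge0}$ the new ones. The set $\Gamma$ consists of lines inside $[0,t)$ and of $n$ lines $(a_i,b_i)$ with $t_{a_i}<0$. The function $F$ is evaluated at $S\cup K$, where $K=\{a_1,\dots,a_n\}$.

Insert (5), take absolute values, and fix the path. By (6), the inner lines and $\vartheta_t$ contribute a factor $C$. The path determines the sites of $N$ and of the $b_i$. The only remaining site sum is over $S\cup K$, and this is the sum in the definition of $[F]$. Lemma 5(ii) gives
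$$
e^{\mu\Phi(A-t,\mathbf x')}\prod_i|c(a_i,b_i)|\le e^{15\mu\ell}\,e^{\mu\Phi(S\cup K,\mathbf x)}\prod_i\lambda^2\psi_\mu(y_{b_i}-y_{a_i},t_{b_i}-t_{a_i}). \tag{15}
$$
Bound $\psi_\mu$ by $h$. The weighted site sum is then at most $|\lambda|^{-(|S|+n)/2}[F](\mathbf x)$. After summing its sides and integrating its times, each of the $n$ lines contributes at most
$$
\alpha:=4|\lambda|^{3/2}\int_0^\infty\min(s,T)\,h(s)\,ds\le C|\lambda|^{3/2}T^{1/2}\le C|\lambda|^{1/2}.
$$
So the terms with given $|N|$ and $n$ contribute to $[\mathbb T(t)F](\mathbf x')$ at most
$$
C\,|\lambda|^{|N|/2}\,\frac{\alpha^n}{n!}\sum_{\mathbf x}\mathbb E_{\mathbf x}\big[e^{\gamma\ell};\ \mathbf X(t)=\mathbf x'\big]\,[F](\mathbf x). \tag{16}
$$
The convolution kernel here has sum $\mathbb E e^{\gamma\ell}\le C$. Summing over $n$ gives $\|\mathbb T(t)\|\le C$.

The same argument gives absolute convergence for every finite $t$, which justifies the semigroup identity. The part of $\mathbb T(t)$ with $\mathbf x'-\mathbf x=\mathbf z$ depends on $\kappa$ only through $e^{-i\kappa(\mathbf z)}$. By (16), the sum over $\mathbf z$ converges uniformly in norm, which gives analyticity.

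*The block $\mathbb T_{10}$.* Here $S=K=\emptyset$ and $|N|\ge1$, so (16) gives the claim.

*The block $\mathbb T_{11}(T)$.* By (16), the terms with $N\ne\emptyset$ or $n\ge1$ have total norm $O(|\lambda|^{1/2})$. The remaining term is the map $F\mapsto F'$ with
$$
F'(S-T)=\mathcal Z_T^\kappa F(S),\qquad S\ne\emptyset.
$$
By Lemma 5(i),
$$
[F'](\mathbf x')\le\sum_{\mathbf x}e^{\gamma|\mathbf x'-\mathbf x|}\,|\mathcal Z_T(\mathbf x',\mathbf x)|\,\sigma_T(r)\,[F](\mathbf x).
$$
Its norm is therefore at most $\|\mathcal Z_T\sigma_T\|_\gamma\le\frac18+o(1)$, by Lemma 4.

*The block $\mathbb T_{01}$.* Here $A=\emptyset$ and $n\ge1$. By Lemma 5(iii), (15) holds with an extra factor $\sum_ie^{-\mu z_{a_i}}$ on the right. For the line $(a,b)$ that receives this factor, we have $y_b-y_a=x_{l_b}-x_{l_a}+y$ with $|y|\le\ell+z_a$. Hence
$$
e^{-\mu z_a}\psi_\mu(y_b-y_a,s)\le e^{\mu\ell}\sum_ye^{-\mu|y|}\,\psi_\mu(x_{l_b}-x_{l_a}+y,s).
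$$
The right side does not depend on the sites of $K$, so we may use it in place of $h(s)$ for this line. By (4), its integral against $s\,ds$ is at most $Ce^{\mu\ell}$. Since $16\mu\le\gamma/2$, (16) holds with $\alpha^n$ replaced by $Cn|\lambda|^{3/2}\alpha^{n-1}$. Summing over $n\ge1$ finishes the proof. ∎

## 6. Proof of the Theorem

A real shift of $\nu$ conjugates all operators by an isometry $e^{-i\nu'\cdot r}$. It therefore suffices to prove the bounds for $\operatorname{Re}\nu=0$.

**Resolvent comparison.** Write $\mathbb T=\mathbb T(T)$ and let $|\zeta|\ge\frac12$. Then $\|(\zeta-\mathbb T_{11})^{-1}\|\le4$. By Proposition 6 and Lemma 2, the Schur complement of $\zeta-\mathbb T$ is
$$
\zeta-\mathcal Z_T^\kappa-\mathbb T_{01}(\zeta-\mathbb T_{11})^{-1}\mathbb T_{10}=\zeta-\Lambda_T^\kappa+O(\lambda^2).
$$
So wherever $(\zeta-\Lambda_T^\kappa)^{-1}$ is bounded uniformly in $\lambda$, we have for small $\lambda$
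$$
(\zeta-\mathbb T)^{-1}=(\zeta-\Lambda_T^\kappa)^{-1}\oplus(\zeta-\mathbb T_{11})^{-1}+O(|\lambda|^{1/2}), \tag{17}
$$
and the error in the $00$ block is $O(\lambda^2)$.

**Small fibres.** Let $\Omega=\{\zeta:|\zeta|\ge\frac12,\ |\zeta-1|\ge\frac14\}$. We have
$$
\Lambda_T^0=P_0+u_T(e^{\tau\mathcal M^0}-P_0),
$$
and the two summands annihilate each other. By (10), the resolvent of $\Lambda_T^0$ is bounded on $\Omega$, uniformly in $\lambda$.

Since $\|\Lambda_T^\kappa-\Lambda_T^0\|\le C|\kappa|$, the same holds for $|\operatorname{Re}p|<p^*$ and $|\operatorname{Im}p|,|\operatorname{Im}\nu|<\delta$, if $p^*$ and $\delta$ are small. Take them so small that the eigenvalue of $\mathcal M^\kappa$ near $0$ and its projection satisfy
$$
\tau|f_{rw}|\le\tfrac1{10},\qquad\|P_{rw}^\kappa-P_0\|\le\tfrac14 .
$$

The operator $\operatorname{ad}Y$ commutes with the rank-one projection $P_{rw}^\kappa$. It therefore acts on the range by one of its finitely many eigenvalues, and by continuity in $\kappa$ this eigenvalue is $0$. Thus $\Lambda_t^\kappa P_{rw}^\kappa=e^{\lambda^2tf_{rw}}P_{rw}^\kappa$. The Riesz projection of $\Lambda_T^\kappa$ for the disc $|\zeta-1|<\frac14$ has rank one by continuity, so it equals $P_{rw}^\kappa$.

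Let $\mathbb P$ be the Riesz projection of $\mathbb T$ for the same disc. Integrating (17) gives
$$
\mathbb P=P_{rw}^\kappa\oplus0+O(|\lambda|^{1/2}),\qquad P^\kappa:=\mathbb P_{00}=P_{rw}^\kappa+O(\lambda^2). \tag{18}
$$
Hence $\mathbb P$ and $P^\kappa$ have rank one. Integrating $\zeta^n(\zeta-\mathbb T)^{-1}$ over $|\zeta|=\frac12$ gives $\|\mathbb T^n(1-\mathbb P)\|\le C2^{-n}$. Since $\mathbb T(t)$ is bounded for $t\le T$, the semigroup property yields
$$
\|\mathbb T(t)(1-\mathbb P)\|\le Ce^{-g\lambda^2t}\quad(t\geq0),\qquad g=(\log2)/\tau. \tag{19}
$$

Each $\mathbb T(t)$ commutes with $\mathbb P$. So $\mathbb T(t)\mathbb P=\theta(t)\mathbb P$ for a scalar function with $\theta(t+t')=\theta(t)\theta(t')$. For $t\le T$, the $00$ block of this identity is
$$
\theta(t)P^\kappa=\mathcal Z_t^\kappa P^\kappa+\mathbb T_{01}(t)\mathbb P_{10}=e^{\lambda^2tf_{rw}}P_{rw}^\kappa+O(\lambda^2).
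$$
Thus $\theta(t)=e^{\lambda^2tf_{rw}}+O(\lambda^2)$, and in particular $|\theta-1|<\frac14$ on $[0,T]$. The principal logarithm of $\theta$ is then additive and bounded on $[0,T]$, hence linear. Therefore $\theta(t)=e^{tf}$ for all $t\ge0$, where
$$
f=T^{-1}\log\theta(T)=\lambda^2f_{rw}+O(\lambda^4).
$$
In particular $\operatorname{Re}f>-g\lambda^2/2$. The $00$ block of (19) now reads
$$
\|\mathcal Z_t^\kappa-e^{tf}P^\kappa\|\le Ce^{-g\lambda^2t}.
$$

Both $f$ and $P^\kappa$ are analytic in $\kappa$. For real $\nu$, $f$ does not depend on $\nu$, and $P^{(p,\nu)}=U_\nu P^{(p,0)}U_{-\nu}$. These identities extend to complex $\nu$ by analyticity of each matrix element. The same applies to $f_{rw}$ and $P_{rw}^\kappa$. With $P(p)=P^{(p,0)}$, this proves parts 1 and 3.

**Large fibres.** Let $p$ range over the compact set $\{p\in[-\pi,\pi]^d:|p|\ge p^*/2\}$, and let $u$ range over the compact closure of $\{u_t\}$. Each $u$ is unitary and commutes with $\mathcal M^p$. By Lemma 3(b), $ue^{\tau\mathcal M^p}$ has spectral radius less than $1$.

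By compactness and upper semicontinuity of the spectrum, there is $\varrho\in[\frac12,1)$ such that the resolvents of these operators are uniformly bounded on $|\zeta|\ge\varrho$. After decreasing $\delta$, the bound persists for $|\operatorname{Im}p|,|\operatorname{Im}\nu|<\delta$. So (17) applies on $|\zeta|\ge\varrho$, and a contour integral gives $\|\mathbb T(t)\|\le C\varrho^{t/T}$. Taking the $00$ block proves part 2. ∎

The last step works for every $p^*>0$, so we remain free to decrease $p^*$.

## 7. Proof of the Corollary

Three symmetries can be read off the series. First, $\mathcal Z_t$ preserves the trace: in (8), $c(a,b)$ does not depend on $l_b$, and $\sum_{l_b}I_b$ is a commutator. Second, it preserves Hermiticity, by exchanging $L$ and $R$. Third, it commutes with $\mathbf x\mapsto-\mathbf x$, because $\varepsilon$ and $\psi(\cdot,t)$ are even.

**Diffusion.** The map $p\mapsto\rho^p\in\mathfrak h$ is analytic near $0$. By the Theorem, for complex $p$ near $0$,
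$$
\mathcal C_t(p):=\operatorname{Tr}[\rho_te^{-ip\cdot X}]=\operatorname{tr}(\mathcal Z_t^p\rho^p)(0)=e^{tf(p)}\big(b(p)+O(e^{-g\lambda^2t/2})\big), \tag{20}
$$
where $b(p)=\operatorname{tr}(P(p)\rho^p)(0)$ is analytic. Since $\mathcal C_t(0)=1$ for all $t$, we get $f(0)=0$ and $b(0)=1$.

For the particular state $|0\rangle\langle0|\otimes w$, the function $\mathcal C_t$ is even, and real for real $p$. The same holds for $f$ near $0$, because $e^{sf}=\lim_{t\to\infty}\mathcal C_{t+s}/\mathcal C_t$ for every $s\ge0$.

So $D_\lambda:=-\nabla^2f(0)$ is real. Part 3 and Cauchy's estimates give
$$
D_\lambda=\lambda^2\big(D_{rw}+O(\lambda^2)\big)>0,\qquad f(p)=-\tfrac12p\cdot D_\lambda p+O(\lambda^2|p|^3). \tag{21}
$$
By (20), $\mathcal C_t(q/\sqrt t)\to e^{-q\cdot D_\lambda q/2}$ locally uniformly in $q\in\mathbb C^d$. Hence all derivatives converge too.

**Equipartition.** Trace preservation gives $\operatorname{tr}(\mathcal Z_t^0\xi)(0)=\operatorname{tr}\xi(0)$ for finitely supported $\xi$, and hence for all $\xi\in\mathfrak h$. Letting $t\to\infty$ gives the same identity for $P(0)$. Since $P(0)$ has rank one,
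$$
P(0)\xi=\xi_*\operatorname{tr}\xi(0),\qquad\xi_*:=P(0)\xi_0 .
$$
Thus $\rho_t^0=\xi_*+O(e^{-g\lambda^2t})$ in $\mathfrak h$. Since
$$
\operatorname{Tr}[\rho_tB]=(2\pi)^{-d}\int\operatorname{tr}\big[B(k)\,\widehat{\rho_t^0}(k)\big]\,dk,
$$
the claimed convergence holds with $\xi^{eq}=(2\pi)^{-d}\hat\xi_*$.

Now apply parts 1 and 3 to the vector $\xi_0=U_{-\nu}\xi_0$, taking $\operatorname{Im}\nu$ parallel to $r$. This gives
$$
|(P(p)\xi_0)(r)|\le Ce^{-\delta|r|},\qquad|\xi_*(r)-\xi_0(r)|\le C\lambda^2e^{-\delta|r|}. \tag{22}
$$
The second bound shows that $\hat\xi_*(k)=w+O(\lambda^2)$, uniformly in $k$.

**Decoherence.** By (21), we may decrease $p^*$, independently of $\lambda$, so that $\operatorname{Re}f(p)\le0$ for real $|p|<p^*$. Fourier inversion and the Theorem give
$$
|\rho_t(\mathbf x)|\le(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\rho_t^p(r)|\,dp\le C\sup_{p\in\mathbb R^d,\ |p|<p^*}|(P(p)\rho^p)(r)|+Ce^{-\min(g,g')\lambda^2t}.
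$$
By (18), $\|P(p)-P_0\|\le\frac12$, so $\|P(p)\xi_0\|\ge\frac12\|\xi_0\|$. Since $P(p)$ has rank one, $P(p)\rho^p$ is a uniformly bounded multiple of $P(p)\xi_0$. The first bound in (22) completes the proof. ∎
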